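\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
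\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Effective equidistribution of spheres]{Pair correlations and effective equidistribution of spheres in horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that large spheres in the minimal horospheres of $\SL_{d+1}(\R)/\Gamma$ equidistribute at a polynomial rate whenever large balls do, for every $d\geq2$ and every lattice $\Gamma$. The same holds for dilates of any non-flat analytic hypersurface. We also show that in certain compact hyperbolic manifolds such spheres need not equidistribute at all.
\end{abstract}
\maketitle

\section{Introduction}

Ratner's theorems~\cite{ratner} describe the distribution of a unipotent orbit in a homogeneous space when the orbit is averaged over large balls. Much less is known about averages over thin subsets of the orbit. The model statement is Euclidean. For $d\geq 2$ the Fourier transform of the unit sphere in $\R^d$ decays polynomially, and so large spheres equidistribute in $\R^d/\Z^d$ at a polynomial rate.

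In~\cite{katz}, A.~Katz studied the same question for an abelian horospherical subgroup $H\simeq\R^d$ of a semisimple group $G$, acting on $G/\Gamma$. His Theorem~1.1 asserts, without a rate, that spheres centred at a point with dense $H$-orbit equidistribute. His Theorem~1.2 gives a polynomial rate, provided that the ball averages have one and that the sphere of radius $R$ is thickened to an annulus of width $R^{\omega}$, with $\omega$ close to $1$. His two main examples are $G=\SL_{d+1}(\R)$ and $G=\SO(d+1,1)$. In this article we obtain a polynomial rate with no thickening for the first family. For the second family we show that even the qualitative statement can fail.

Let $d\geq2$, $n=d+1$ and $G=\SL_n(\R)$. Let $\Gamma\leq G$ be any lattice, and let $\mu$ be the invariant probability measure on $X=G/\Gamma$. For a row vector $v\in\R^d$ and $R>0$ put
\[
u(v)=\begin{pmatrix}1&v\\0&I_d\end{pmatrix},\qquad a_R=\diag(R^{d/n},R^{-1/n},\dots,R^{-1/n}),
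\]
so that $a_Ru(v)a_R^{-1}=u(Rv)$, and let $H=u(\R^d)$. A right-invariant Riemannian metric on $G$ induces a metric on $X$. We write $\|f\|_{\Lip}$ for the sum of $\sup|f|$ and the Lipschitz constant of $f$.

Let $\Sigma\subset\R^d$ be a connected real-analytic hypersurface which is not contained in an affine hyperplane. Let $\sigma$ be a probability measure on $\Sigma$ with a compactly supported Lipschitz density, and define
\[
\sigma_Rf(x)=\int f(u(Rv)x)\,d\sigma(v).
\]
For the uniform measure on the unit sphere these are the spherical averages of~\cite{katz}.

Our main theorem asks only that the ball of radius $R$ in the orbit of $x$ meet one translate of a compact set. Some hypothesis is needed, since $Hx$ may be closed.

\begin{thm}\label{thm:main}
There is $\kappa=\kappa(\Gamma,\sigma)>0$ with the following property. Let $\cK\subset X$ be compact, let $x\in X$ and $1\leq S\leq R$, and assume that
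\begin{equation}\label{eq:hyp}
u(v)x\in a_S\cK\quad\text{for some } v\in\R^d\text{ with }|v|\leq R.
\end{equation}
Then for every bounded Lipschitz function $f$ on $X$,
\[
|\sigma_Rf(x)-\mu(f)|\ll_{\Gamma,\sigma,\cK}S^{-\kappa}\|f\|_{\Lip}.
\]
\end{thm}

\begin{cor}\label{cor:main}
In the same setting, the following hold.
\begin{enumerate}
\item[(a)] If $\overline{Hx}=X$, then $\sigma_Rf(x)\to\mu(f)$ for every $f\in C_c(X)$.
\item[(b)] If $X$ is compact, then $|\sigma_Rf(x)-\mu(f)|\ll R^{-\kappa}\|f\|_{\Lip}$ uniformly in $x\in X$.
\item[(c)] Suppose that, for some $\gamma>0$ and $k\geq1$, the average of each $f\in C_c^\infty(X)$ over $\{u(v)x:|v|\leq R\}$ is $\mu(f)+O(R^{-\gamma}\|f\|_{C^k})$. Then $|\sigma_Rf(x)-\mu(f)|\ll R^{-\kappa'}\|f\|_{\Lip}$, where $\kappa'=\kappa\min\{1,\gamma/(2k)\}$.
\item[(d)] Uniformly for $y$ in a compact subset of $X$,
\[
\int f(a_Ru(v)y)\,d\sigma(v)=\mu(f)+O(R^{-\kappa}\|f\|_{\Lip}).
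\]
\end{enumerate}
\end{cor}

For our $G$ and $H$, part (a) is the statement of~\cite[Theorem~1.1]{katz}. Part (c) replaces the annuli of~\cite[Theorem~1.2]{katz} by the spheres themselves. Part (d) is an effective form, for hypersurfaces, of Shah's theorem on expanding translates of analytic curves~\cite{shah}.

\begin{ex}
Let $\Gamma=\SL_n(\Z)$, and let $x$ be the lattice $\{(q,q\xi+p):q\in\Z,\ p\in\Z^d\}$, where $\xi\in\R^d$ is badly approximable. By Mahler's criterion $\{a_R^{-1}x:R\geq1\}$ is bounded. So \eqref{eq:hyp} holds with $v=0$ and $S=R$, and the spheres around $x$ equidistribute with error $O(R^{-\kappa})$.
\end{ex}

A large sphere is locally close to its tangent hyperplanes, which are orbits of non-horospherical unipotent groups. Our second theorem is an effective equidistribution theorem for those groups. Identify $\R^{d-1}$ with $\R^{d-1}\times\{0\}\subset\R^d$. Put $U=u(\R^{d-1})$ and $U_T=\{u(s):s\in\R^{d-1},\ |s|\leq T\}$, and let $\cU_Tf(x)$ be the average of $f(ux)$ over $u\in U_T$.

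\begin{thm}\label{thm:ratner}
There are $\kappa>0$, a finite-dimensional representation $\cV$ of $G$, and a lattice $\cV_\Z\subset\cV$ containing no non-zero $G$-fixed vector, all depending only on $\Gamma$, such that for all $g\in G$, all $T\geq1$ and all bounded Lipschitz $f$,
\[
|\cU_Tf(g\Gamma)-\mu(f)|\ll Q^{-\kappa}\|f\|_{\Lip},\qquad\text{where}\quad Q=\min_{0\neq p\in\cV_\Z}\ \max_{u\in U_T}\|ugp\|.
\]
\end{thm}

The closest earlier work is that of L.~Yang~\cite{yang}, which treats $d=2$ and $\Gamma=\SL_3(\Z)$. He proved effective equidistribution of $U$-orbits under a Diophantine condition, and deduced the estimate in (d) for smooth non-degenerate plane curves and $y=\Gamma$. Xing~\cite{xing} has since treated polynomial trajectories in the same space. Ubis~\cite{ubis} obtained rates for translates of curved submanifolds of small codimension in products of quotients of $\SL_2(\R)$. The effective Ratner theorems of~\cite{lmw,lmwy,lmy} concern groups of absolute rank two and products of $\SL_2$ factors. Lin's theorem~\cite{lin} allows arbitrary rank, but requires the complement of a semisimple subalgebra to be irreducible, which fails for $\mathfrak{sl}_d\subset\mathfrak{sl}_{d+1}$. To our knowledge, Theorems~\ref{thm:main} and~\ref{thm:ratner} give the first polynomial rates for these averages when $d\geq3$, and also when $d=2$ and $X$ is compact. We use none of the results just mentioned, nor Ratner's theorems.

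The proof has the three phases introduced by Lindenstrauss, Mohammadi and Wang~\cite{lm,lmw}. A closing lemma gives a small positive transversal dimension, the dimension is then increased, and mixing finishes the argument. The main new ingredient is in the second phase. It is an elementary inequality for pair correlations, Proposition~\ref{prop:doubling}, which doubles the dimension each time it is applied.

Our third theorem shows that Theorem~\ref{thm:main} cannot be extended to all semisimple groups.

\begin{thm}\label{thm:counter}
Let $d\geq2$, let $G'=\SO(d+1,1)^\circ$, and let $H'\simeq\R^d$ be a horospherical subgroup. Let $\Gamma'\leq G'$ be a torsion-free uniform lattice whose hyperbolic manifold contains a closed immersed totally geodesic hypersurface. There are a continuous function $f\geq0$ on $G'/\Gamma'$ with positive integral, and a residual set of points $x$ with dense $H'$-orbit, for which the averages over round spheres in $H'$ satisfy $\liminf_{R\to\infty}\sigma_Rf(x)=0$.
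\end{thm}

Such lattices exist for every $d$, and can be taken arithmetic~\cite{millson}. Hence \cite[Theorem~1.1]{katz} does not hold in the generality in which it is stated. A lecture abstract~\cite{katztalk} announces equidistribution of spheres in horospheres by another method. We have not seen a written account, and Theorem~\ref{thm:counter} limits the scope of any such result.

\section*{Organization of the paper}
In \S\ref{sec:nondiv} we prove a strong non-divergence property of dilated hypersurfaces, using the theorem of Kleinbock and Margulis. In \S\ref{sec:pairs} we bound the pair correlations of the $U$-averages of any measure with this property. In \S\ref{sec:equi} we combine the bound with mixing to prove Theorems~\ref{thm:main} and~\ref{thm:ratner}. In \S\ref{sec:hyp} we prove Theorem~\ref{thm:counter}.

\section{Non-divergence of dilated hypersurfaces}\label{sec:nondiv}

In this section we isolate the one Diophantine property of a measure that is used later, and we verify it for dilates of $\Sigma$. Throughout, $C$ and $c$ denote large and small positive exponents. They depend only on $\Gamma$ and $\sigma$, and may change from line to line. Rows and columns of matrices in $G$ are numbered $0,\dots,d$.

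\subsection{Spread measures}
We may replace $\Gamma$ by a subgroup of finite index. By the arithmeticity theorem~\cite{margulis}, we may therefore assume the following. There is a simply connected $\Q$-almost simple matrix group $\bG$ with $\tG:=\bG(\R)=G\times G_c$, where $G_c$ is compact, and $\Gamma$ is a torsion-free subgroup of finite index in $\bG(\Z)$, identified with its projection to $G$. Put $\tX=\tG/\Gamma$, so that $X=G_c\backslash\tX$. We lift points and functions from $X$ to $\tX$, and push measures from $\tX$ to $X$, without changing notation.

For $g\in\tG$, let $\|g\|$ be the larger of the operator norms of the $G$-components of $g$ and $g^{-1}$. Put $\hgt(x)=\min\{\|g\|:x=g\Gamma\}$. This function descends to $X$, and $\hgt(gx)\leq\|g\|\hgt(x)$.

By a \emph{$\Q$-representation} we mean the real points $V$ of a representation of $\bG$ over $\Q$, together with a $\Gamma$-invariant lattice $V_\Z\subset V_\Q$ and a Euclidean norm for which $V_\Z$ has covolume $1$. For $x=g\Gamma\in\tX$ put $\Lambda_x^V=gV_\Z$. For a rational subspace $W\subset V$, let $p_W$ be the exterior product of a basis of $W\cap V_\Z$. We write $\sys$ for the length of a shortest non-zero vector of a lattice. We use four standard facts.
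\begin{enumerate}
\item[(A)] A rational subspace invariant under $G$ is invariant under $\bG$, and a rational vector fixed by $G$ is fixed by $\bG$. Indeed, the Galois conjugates of the factor $\SL_n$ generate $\bG$.
\item[(B)] Write $p=p^0+p^1$, where $p^0$ is $G$-fixed and $p^1$ lies in the $G$-invariant complement of the fixed vectors. If $p\in V_\Z$ and $p^1\neq0$, then $\|p^1\|\gg\|p\|^{-C}$. This is Liouville's inequality, since the map $p\mapsto p^1$ has algebraic coefficients. This map commutes with $\tG$.
\item[(C)] If $V$ is the adjoint representation, then $\hgt(x)\ll\sys(\Lambda_x^V)^{-C}$. This follows from reduction theory~\cite{borel}; see also~\cite[\S2]{lmms}.
\item[(D)] For $x,x'\in X$, there are $O((K\hgt(x))^C)$ elements $g\in G$ with $\|g\|\leq K$ and $gx=x'$. This follows by counting integer matrices of bounded size.
\end{enumerate}

The polynomial
\begin{equation}\label{eq:Psi}
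\Psi(g)=g_{dd}\,(g^{-1})_{dd}-1=-\sum_{j<d}(g^{-1})_{dj}\,g_{jd}
\end{equation}
is not identically zero on $G$, and it is invariant under multiplication by $U$ on either side. Regard it as a function on $\tG$. Let $\cP$ be the space of restrictions to $\tG$ of polynomials of degree at most $k_0$ in the matrix entries of $\bG$, where $k_0$ is chosen so that $\Psi\in\cP$. This space is stable under left and right translations. It is a $\Q$-representation under $(g\phi)(y)=\phi(g^{-1}y)$, and we take for $\cP_\Z$ the image of the integer polynomials.

Decompose each $\bigwedge^k\cP$ into $\Q$-irreducible summands, and equip each summand with the projection of $\bigwedge^k\cP_\Z$. Let $\cR$ be the finite family consisting of the non-trivial summands and the adjoint representation. Every $V\in\cR$ is $\Q$-irreducible. By (A) the group $G$ acts non-trivially on $V$, so the space $V^U$ of $U$-fixed vectors is a proper subspace.

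\begin{defn}\label{def:spread}
Fix $C_0,\alpha>0$. A probability measure $\omega$ on $\tX$ is \emph{$Q$-spread} if
\[
\omega\{x:\sys(A\Lambda^V_x)<\eta\}\leq C_0\eta^\alpha
\]
for all $V\in\cR$, all $\eta>0$, and all $A\in\SL(V)$ with $\|A^{\pm1}\|\leq Q$.
\end{defn}

In statements about spread measures, exponents may depend on $\alpha$, and implied constants on $C_0$ and $\alpha$. An average of $Q$-spread measures is $Q$-spread. Our examples come from the following theorem.

\begin{thm}[{\cite[\S3 and Theorem~5.2]{km98}}]\label{thm:km}
Let $\mathcal F$ be a finite-dimensional space of real-analytic functions on a connected open set $O\subset\R^{d-1}$. Every point of $O$ is the centre of a ball $B\Subset O$ for which the following hold, with some $\alpha>0$. If $\mathcal F$ consists of polynomials, any ball will do.
\begin{enumerate}
\item[(i)] If $\xi\neq0$ is a vector-valued function with coordinates in $\mathcal F$, then
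\[
|\{s\in B:\|\xi(s)\|<\eta\sup\nolimits_B\|\xi\|\}|\ll\eta^\alpha.
\]
In particular, the mean of $\log\|\xi\|$ over $B$ is $\log\sup_B\|\xi\|+O(1)$.
\item[(ii)] Let $A:O\to\SL(V)$ have all its minors in $\mathcal F$, and let $0<\rho\leq1$. If $\sup_{s\in B}\|A(s)p_W\|\geq\rho$ for all rational $W\neq0$, then
\[
|\{s\in B:\sys(A(s)V_\Z)<\eta\}|\ll(\eta/\rho)^\alpha.
\]
\end{enumerate}
\end{thm}

\subsection{Dilated hypersurfaces are spread}\label{ss:hyper}
Let $\varphi:O\to\Sigma$ be an analytic chart, with $O$ connected. No non-zero affine function on $\R^d$ vanishes identically on $\varphi(O)$. As in~\cite{shah}, we straighten the tangent spaces by a twist. Let $J(s)\in\SL_d(\R)$ have as its rows $\partial_1\varphi(s),\dots,\partial_{d-1}\varphi(s)$ and a suitably scaled normal vector, and put $m(s)=\diag(1,J(s))$. Then $m(s)$ is analytic in $s$, it commutes with $a_R$, and
\begin{equation}\label{eq:twist}
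m(s)^{-1}u(\xi)m(s)=u\Big(\sum_i\xi_i\partial_i\varphi(s)\Big)\qquad(\xi\in\R^{d-1}).
\end{equation}
Let $\mathcal F$ be spanned by the minors of $u(\varphi(s))$ and of $m(s)u(\varphi(s))$ in the finitely many representations used below. It then contains the minors of $u(\rho\varphi(s))$ and $m(s)u(\rho\varphi(s))$ for all $\rho>0$. Fix a ball $B$ as in Theorem~\ref{thm:km}.

The first lemma is a form of Shah's Basic Lemma and its corollary~\cite[\S4]{shah}. We include a short proof.

\begin{lem}[Expansion]\label{lem:expand}
Let $V$ be a finite-dimensional representation of $G$ with no non-zero fixed vector. Then $\sup_{s\in B}\|a_Ru(\varphi(s))q\|\gg R^{1/n}\|q\|$ for all $q\in V$ and $R\geq1$.
\end{lem}

\begin{proof}
For a row $l$ and a column $w$ with $lw=1$, let $V(l)$ be the sum of the eigenspaces of $wl-I/n\in\mathfrak{sl}_n(\R)$ with non-positive eigenvalue. This space does not depend on $w$. Indeed, it is invariant under the contracting horospherical subgroup of $wl-I/n$, which fixes $l$ and acts transitively on the possible $w$. All eigenvalues lie in $\frac1n\Z$. Also $u(v)q\in V((1,0))$ if and only if $q\in V((1,v))$. By compactness of the unit sphere of $V$, it is enough to show that a vector $q$ which lies in $V((1,\varphi(s)))$ for all $s\in B$ is zero.

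The set $\varphi(B)$ is not contained in a finite union of hyperplanes. So among the rows $(1,\varphi(s))$ there are $l_0,\dots,l_n$, any $n$ of which are independent. Let $w_0,\dots,w_d$ be the basis dual to $l_0,\dots,l_d$. The elements $w_il_i-I/n$ commute and have sum zero. Each joint weight occurring in $q$ is non-positive on all of them, and is therefore zero. Thus $q$ is annihilated by the Cartan subalgebra which they span.

Now replace $l_i$ by $l_n=\sum_jt_jl_j$, where all $t_j\neq0$. The same argument shows that $t_i^{-1}\sum_jt_jw_il_j-I/n$ annihilates $q$. The annihilator of $q$ is a Lie algebra containing the Cartan subalgebra, so it contains each root component $w_il_j$, $j\neq i$, of this element. As $i$ is arbitrary, $q$ is fixed by $G$, and $q=0$.
\end{proof}

The next lemma passes from the ball to the hypersurface. Its proof uses the submodularity argument behind canonical filtrations of lattices~\cite{grayson}.

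\begin{lem}[Return to a compact set]\label{lem:return}
For every compact $\cK\subset X$ there is a compact $\cK'\subset X$ with the following property. If $y\in X$, $\rho>0$, and $u(v)y\in\cK$ for some $|v|\leq\rho$, then $u(\rho\varphi(s))y\in\cK'$ for some $s\in B$.
\end{lem}

\begin{proof}
We may assume that $X$ is not compact. Then $G_c$ is trivial and $\bG$ is a $\Q$-form of $\SL_n$. Each Galois conjugate of the standard representation is the standard representation or its dual. So there is a $\Q$-irreducible representation $V$ which is isomorphic, as a $G$-module, to $(\R^n)^{k_1}\oplus(\R^{n*})^{k_2}$. Its commutant over $\Q$ is a division algebra $\mathcal E$, and $\mathcal E\otimes\R=M_{k_1}(\R)\times M_{k_2}(\R)$. Fix a basis of $\mathcal E$ whose elements map $V_\Z$ into itself.

Write $y=g\Gamma$. For a rational subspace $W$, let $\Delta(W)$ be the mean over $s\in B$ of $\log\|u(\rho\varphi(s))gp_W\|$, with $\Delta(0)=0$. The usual inequality for covolumes gives
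\[
\Delta(W\cap W')+\Delta(W+W')\leq\Delta(W)+\Delta(W').
\]
For each $e$ in our basis we have $\Delta(eW)\leq\Delta(W)+O(1)$, because $e$ is invertible, integral, and commutes with $G$. Let $A_0$ be a large constant. Since the $p_W$ form a discrete set, we can choose $W$ minimizing
\[
\Delta'(W)=\Delta(W)+A_0\dim W\,(\dim V-\dim W).
\]
If $eW\neq W$, then $\Delta'(W\cap eW)+\Delta'(W+eW)\leq2\Delta'(W)+O(1)-2A_0$, contradicting minimality. So $W$ is $\mathcal E$-invariant, and $W=W_1^{k_1}\oplus W_2^{k_2}$ for some subspaces $W_1\subset\R^n$ and $W_2\subset\R^{n*}$.

Hence $\|g'p_W\|\asymp\|g'w_1\|^{k_1}\|g'w_2\|^{k_2}$ uniformly in $g'\in G$, where $w_i$ is a suitably scaled decomposable vector representing $W_i$. The maps $v\mapsto u(v)gw_i$ are affine, and $\varphi(B)$ affinely spans $\R^d$. Therefore
\[
\sup_{|v|\leq\rho}\|u(v)gw_i\|\ll\sup_{s\in B}\|u(\rho\varphi(s))gw_i\|.
\]
Take $v$ with $u(v)y\in\cK$. By Theorem~\ref{thm:km}(i), $\Delta(W)\geq\log\|u(v)gp_W\|-O(1)\geq-O_\cK(1)$. By minimality, $\Delta(W')\geq-O_\cK(1)$ for every rational $W'$. Theorem~\ref{thm:km}(ii) now gives $s\in B$ with $\sys(u(\rho\varphi(s))gV_\Z)\gg_\cK1$. Since $V$ is faithful, Mahler's criterion for $\bG$~\cite[\S8]{borel} finishes the proof.
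\end{proof}

\begin{prop}\label{prop:spread}
Assume \eqref{eq:hyp}, and let $\omega$ be the distribution of $x_s=m(s)u(R\varphi(s))x\in\tX$, with $s$ uniform in $B$. Then $\omega$ is $S^c$-spread, with $\alpha$ independent of $\cK$, and with $C_0$ independent of $x$, $S$ and $R$.
\end{prop}

\begin{proof}
Write $x=g\Gamma$. Apply Lemma~\ref{lem:return} to $y=a_S^{-1}x$ and $\rho=R/S$. It gives $s_0\in B$ such that
\[
a_S^{-1}u(R\varphi(s_0))g=g_1\gamma,\qquad\|g_1\|\ll_\cK1,\quad\gamma\in\Gamma.
\]
Let $V\in\cR$, let $0\neq W\subsetneq V$ be rational, and put $p=p_W$. By (A), $p^1\neq0$. We claim that
\begin{equation}\label{eq:big}
M:=\sup_{s\in B}\|u(R\varphi(s))gp\|\gg_\cK S^c.
\end{equation}

Lemma~\ref{lem:expand} gives $\|a_R^{-1}gp^1\|\ll MR^{-1/n}$. So $q=u(R\varphi(s_0))gp^1$ satisfies $\|q\|\ll M$ and $\|a_R^{-1}q\|\ll MR^{-1/n}$. Interpolating between these bounds on each eigenspace of $a_R$, we get $\|a_S^{-1}q\|\ll MS^{-1/n}$. The $G$-fixed component of $gp$ has norm $O(M)$. Thus the integral vector $\gamma p$ satisfies
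\[
\|\gamma p\|\ll_\cK M,\qquad 0<\|(\gamma p)^1\|\ll_\cK MS^{-1/n}.
\]
By (B), $M^{-C}\ll_\cK MS^{-1/n}$, which is \eqref{eq:big}.

If $A\in\SL(V)$ and $\|A^{\pm1}\|$ is at most a small enough power of $S$, then \eqref{eq:big} gives $\sup_B\|Am(s)u(R\varphi(s))gp_W\|\gg_\cK1$. This also holds for $W=V$. Now apply Theorem~\ref{thm:km}(ii).
\end{proof}

\section{Pair correlations of unipotent averages}\label{sec:pairs}

We study a measure through the displacement between two independent random points, that is, through its product self-joining. For a finite compactly supported measure $\lambda$ on $X$, define a measure $\Pi_\lambda$ on $G$ by
\[
\Pi_\lambda(E)=\iint\#\{g\in E:gx=x'\}\,d\lambda(x)\,d\lambda(x').
\]
It is monotone in $\lambda$, and $\Pi_{g_*\lambda}(gEg^{-1})=\Pi_\lambda(E)$. Normalize the Haar measure $|\cdot|$ of $G$ so that it induces $\mu$. For a bounded compactly supported function $\chi$ on $G$, we identify the measure $\chi*\lambda=\int\chi(g)\,g_*\lambda\,dg$ with its density $x'\mapsto\int\sum_{gx=x'}\chi(g)\,d\lambda(x)$. Unfolding gives
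\begin{equation}\label{eq:unfold}
\langle\chi_1*\lambda,\chi_2*\lambda\rangle_{L^2(\mu)}=\iint\chi_1(yg)\chi_2(y)\,dy\,d\Pi_\lambda(g).
\end{equation}

For $K\geq1$ and $0<\delta\leq1$, put
\begin{align*}
\sN_K(\delta)&=\{g\in G:\|g\|\leq K,\ |g_{jd}|\leq K\delta\text{ for all }j<d\},\\
\sZ_K(\delta)&=\{g\in G:\|g\|\leq K,\ |\Psi(g)|\leq K\delta\}.
\end{align*}
By \eqref{eq:Psi}, $\sN_K(\delta)\subset\sZ_{dK^2}(\delta)$. Our aim is to bound $\Pi_\lambda(\sN_K(\delta))$ by a power of $\delta$ with exponent greater than $1$. Implied constants may depend on $K$. We write $U_T*\omega$ for the average of $u_*\omega$ over $u\in U_T$.

\subsection{Non-concentration near a subvariety}
We begin with a small positive exponent. The argument is a closing lemma in the spirit of~\cite{lm,lmmsw}. We apply it to the polynomials that vanish on the returns of an orbit.

\begin{lem}[Non-concentration]\label{lem:nonconc}
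There is $\alpha_0>0$ with the following property. Let $T\geq L\geq1$, and suppose that $\nu=U_T*\omega'$ is $L$-spread, where $\omega'$ is a probability measure on $\tX$. Let $h\geq1$, and let $\lambda$ be the restriction of $\nu$ to $\{\hgt\leq h\}$. Then
\[
\Pi_\lambda(\sZ_K(\delta))\ll h^C\delta^{\alpha_0}\qquad(L^{-1}\leq\delta\leq1).
\]
\end{lem}

\begin{proof}
Let $N=\dim\cP$ and $S_i=\delta^{-\varepsilon M^i}$ for $0\leq i\leq N$. We will choose $M$ large and then $\varepsilon$ small; in particular $S_N\leq\delta^{-1}\leq L$. The exponents $C$ below do not depend on $M$ or $\varepsilon$.

Fix $g_0\in G$ with $\|g_0\|\leq h$. Put $\Omega=\sZ_K(\delta)g_0\times G_c\subset\tG$, and let $E$ be its image in $\tX$. By (D), it is enough to show that $\nu(E)\ll hS_0^{-c}$ for some $c\leq1$. So we may assume that $S_0\geq h$, and that $S_0$ is large in terms of $K$.

\emph{Polynomials vanishing on the returns.} For $x\in\tX$ define
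\[
I_S(x)=\{\phi\in\cP:\phi(y)=0\text{ for all }y\in U_S\Omega\text{ with }y\Gamma=x\}.
\]
These spaces decrease as $S$ grows, and
\begin{equation}\label{eq:equivariance}
uI_{S+S'}(x)\subset I_S(ux)\qquad(u\in U_{S'}).
\end{equation}
Let $x=g\Gamma$ with $g\in\Omega$, and let $S_0\leq S\leq S_N$. The points $y$ in the definition are of the form $g\gamma$, with $\gamma\in\Gamma$ and $\|\gamma\|\ll S^3$. The space $g^{-1}I_S(x)$ is cut out by the equations $\phi(\gamma)=0$. In a basis of $\cP_\Z$ these have integer coefficients of size $O(S^C)$. Hence $I_S(x)\cap\Lambda^\cP_x$ is a lattice in $I_S(x)$ of covolume $O(S^C)$.

We claim that $I_S(x)\neq0$. Otherwise $N$ of the equations are independent, and Cramer's rule gives $\|\phi\|\ll S^C\max_\gamma|\phi(\gamma)|$ for all $\phi\in\cP$. Take $\phi(y)=\Psi(gyg_0^{-1})$. Then $\|\phi\|\gg S^{-C}$, while $|\phi(\gamma)|\leq K\delta$ because $\Psi$ is left $U$-invariant. This is impossible when $\varepsilon$ is small enough.

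Every element of $I_S(x)$ vanishes at $g$. So the non-zero space $I_S(x)$ is not $\tG$-invariant.

\emph{Stabilization.} For $0\leq i<N$ and $0<k<N$, let
\[
E_{i,k}=\{x\in E:\dim I_{S_i}(x)=\dim I_{S_{i+1}}(x)=k\}.
\]
By the pigeonhole principle these sets cover $E$. Fix one of them. For $x\in E_{i,k}$, let $p(x)\in\bigwedge^k\cP$ be the exterior product of a basis of $I_{S_i}(x)\cap\Lambda_x^\cP$. It is not $\tG$-fixed, so its component $w(x)$ in some $V\in\cR$ is a non-zero vector of $\Lambda_x^V$.

Suppose that $u\in U_{S_{i+1}/2}$ and that $x,ux\in E_{i,k}$. By \eqref{eq:equivariance}, $uI_{S_i}(x)=uI_{S_{i+1}}(x)\subset I_{S_i}(ux)$. The dimensions agree, so $up(x)=\pm p(ux)$. Thus, for a fixed exponent $C'$ independent of $M$,
\begin{equation}\label{eq:short}
\|uw(x)\|\leq S_i^{C'}\quad\text{whenever }x,ux\in E_{i,k}\text{ and }u\in U_{S_{i+1}/2}.
\end{equation}

\emph{Almost fixed vectors.} Let $E'$ be the set of $x\in E_{i,k}$ with $\dist(w(x),V^U)\leq S_{i+1}^{-1/2}$. For each $V\in\cR$, choose $A\in\SL(V)$ which multiplies a hyperplane containing $V^U$ by $S_i^{-C'-1}$ and preserves the normal line. If $M$ is large enough, then $\|A^{\pm1}\|\leq S_{i+1}^{1/4}\leq L$, and \eqref{eq:short} with $u=e$ gives $\|Aw(x)\|\leq2/S_i$ for $x\in E'$. Since $\nu$ is $L$-spread, $\nu(E')\ll S_0^{-\alpha}$.

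\emph{The remaining points.} Let $x\in E''=E_{i,k}\setminus E'$. The polynomial map $s\mapsto u(s)w(x)$ has derivative of norm $\gg S_{i+1}^{-1/2}$ at $0$. So its supremum over $|s|\leq S_{i+1}/2$ is $\gg S_{i+1}^{1/2}\geq S_i^{C'+1}$. By \eqref{eq:short} and Theorem~\ref{thm:km}(i), the proportion of $u\in U_{S_{i+1}/2}$ with $ux\in E''$ is $O(S_0^{-c})$.

It follows that, for \emph{every} $y\in\tX$, the proportion of $u\in U_{S_{i+1}/4}$ with $uy\in E''$ is $O(S_0^{-c})$: if there is such a $u$, apply the last bound to $x=uy$. Cover $U_T$ by $O((T/S_{i+1})^{d-1})$ translates of $U_{S_{i+1}/4}$, and integrate with respect to $\omega'$. This gives $\nu(E'')\ll S_0^{-c}$.
\end{proof}

\subsection{Doubling the exponent}

\begin{lem}[Cauchy--Schwarz bound]\label{lem:cs}
If $E,F\subset G$ are compact and $|F|>0$, then
\[
\Pi_\lambda(E)\leq\frac{|FEF^{-1}|}{|F|}\,\Pi_\lambda(F^{-1}F).
\]
\end{lem}

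\begin{proof}
By \eqref{eq:unfold}, $|F|\,\Pi_\lambda(E)\leq\|1_{FE}*\lambda\|_2\|1_F*\lambda\|_2$ and $\|1_F*\lambda\|_2^2\leq|F|\,\Pi_\lambda(F^{-1}F)$. Moreover $1_{FE}\leq|F|^{-1}1_{FEF^{-1}}*1_F$, so $\|1_{FE}*\lambda\|_2\leq|F|^{-1}|FEF^{-1}|\,\|1_F*\lambda\|_2$.
\end{proof}

Let $b_\delta$ and $z_r$ be the positive scalar multiples of $\diag(\delta,1,\dots,1,\delta)$ and $\diag(r,\dots,r,1)$ which lie in $G$. The idea of the next proposition is that $U$-invariance penalizes a displacement unless both its last column and its last row are small off the diagonal. If both have size $r$, then conjugation by $z_r$, which commutes with $U$, gives a bounded displacement whose last column has size $r^2$.

\begin{prop}[Doubling inequality]\label{prop:doubling}
There is $K'=K'(d)$ with the following property. Let $0<\delta\leq1$, and suppose that $u_*(b_\delta)_*\lambda\leq\lambda'$ for all $u\in U_1$. Then
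\[
\Pi_\lambda(\sN_K(\delta))\ll\sum_r\frac\delta r\min\Big\{\Pi_{(z_r)_*\lambda'}\big(\sN_{K'}(r^2)\big),\ \Pi_{\lambda'}\big(\sZ_{K'}(\delta)\big)\Big\},
\]
where $r$ runs over the numbers $\delta,2\delta,4\delta,\dots$ which are at most $1$.
\end{prop}

\begin{proof}
In this proof $i$ and $j$ range over $1,\dots,d-1$. Fix a small constant $\varepsilon_0=\varepsilon_0(d)$. Let $F$ be the set of $g\in G$ for which all entries of $g-I$ are at most $\varepsilon_0$ in absolute value, and
\[
|g_{0d}|,\ |g_{jd}|,\ |g_{j0}|\leq\varepsilon_0\delta.
\]
Then $|F|\asymp\delta^{2d-1}$. The matrices whose last column vanishes off the diagonal form a group. So $F\sN_K(\delta)F^{-1}\subset\sN_{O_K(1)}(\delta)$, and this set has measure $O(\delta^d)$.

The set $b_\delta Fb_\delta^{-1}$ has the same description as $F$, with the displayed conditions replaced by $|g_{0d}|,|g_{0j}|,|g_{dj}|\leq\varepsilon_0\delta$. The matrices in which these entries vanish also form a group, namely the block lower triangular group for the ordered blocks $\{0\},\{d\},\{1,\dots,d-1\}$. On this group $\Psi=0$. Hence $b_\delta F^{-1}Fb_\delta^{-1}$ is contained in
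\[
E=\{g\in G:\|g-I\|_{\mathrm{op}}\leq\tfrac12,\ \ |g_{0d}|,|g_{0j}|,|g_{dj}|\leq\delta\},
\]
and $\Psi=O(\delta)$ on $E$. Lemma~\ref{lem:cs} gives
\begin{equation}\label{eq:loss}
\Pi_\lambda(\sN_K(\delta))\ll\delta^{-(d-1)}\,\Pi_{(b_\delta)_*\lambda}(E).
\end{equation}

We now move the two points of a pair independently by $U_1$. The hypothesis gives $\Pi_{(b_\delta)_*\lambda}(E)\leq\Pi_{\lambda'}(u(-s)Eu(-t))$ for all $s,t$ in the unit ball of $\R^{d-1}$. Averaging over $s$ and $t$, we obtain
\begin{equation}\label{eq:average}
\Pi_{(b_\delta)_*\lambda}(E)\ll\int\beta(g)\,d\Pi_{\lambda'}(g),
\end{equation}
where $\beta(g)$ is the Lebesgue measure of the set of those $(s,t)$ for which $g'=u(s)gu(t)$ lies in $E$. Since $\Psi(g')=\Psi(g)$, the function $\beta$ is supported in $\sZ_{K'}(\delta)$ for a suitable $K'$.

Let $\rho_1(g)$ and $\rho_2(g)$ be the largest absolute values of the off-diagonal entries in the last column and in the last row of $g$, respectively. We estimate $\beta(g)$ in two ways.

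First, $g'_{0d}=g_{0d}+\sum_is_ig_{id}$ does not depend on $t$. The condition $|g'_{0d}|\leq\delta$ confines $s$ to a set of measure $O(\delta/\max\{\delta,\rho_1(g)\})$. For fixed $s$ we have $g'_{0j}=(u(s)g)_{0j}+t_jg'_{00}$. Here $g'_{00}$ does not depend on $t$, and it is at least $\frac12$ if $g'\in E$. So $t$ is confined to a set of measure $O(\delta^{d-1})$.

Second, $g'_{dj}=g_{dj}+t_jg_{d0}$ does not depend on $s$. The conditions $|g'_{dj}|\leq\delta$ confine $t$ to a set of measure $O(\delta/\max\{\delta,\rho_2(g)\})$. For fixed $t$ we have $g'_{0j}=(gu(t))_{0j}+\sum_is_ig'_{ij}$. The block $(g'_{ij})$ does not depend on $s$, and it is within $\frac12$ of the identity if $g'\in E$. So $s$ is confined to a set of measure $O(\delta^{d-1})$.

Together these give
\[
\beta(g)\ll\delta^{d-1}\cdot\frac{\delta}{\max\{\delta,\rho_1(g),\rho_2(g)\}}.
\]
The factor $\delta^{d-1}$ cancels the loss in \eqref{eq:loss}. Split the support of $\beta$ into sets on which the maximum is comparable to $r$. Conjugation by $z_r$ multiplies the off-diagonal entries of the last column by $r$, divides those of the last row by $r$, and fixes all other entries. So it maps the set indexed by $r$ into $\sN_{K'}(r^2)$, after enlarging $K'$. That set also lies in $\sZ_{K'}(\delta)$. The proposition now follows from \eqref{eq:loss} and \eqref{eq:average}.
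\end{proof}

\subsection{Iteration}\label{ss:iterate}
To iterate the inequality, we need a family of measures which stay away from the cusp and which is stable under the operations above. Decreasing $\alpha_0$, assume that $\alpha_0=2^{-k}$ with $k\geq1$ an integer. Let $T$ be large, and put
\[
\ell=2k+2,\qquad L=T^{1/(4\ell+4)}.
\]
By Definition~\ref{def:spread}, we can fix $C_1$ such that $g_*\omega$ is $T$-spread whenever $\omega$ is $T^{C_1}$-spread and $\|g\|\leq T^2$. Let $\omega$ be $T^{C_1}$-spread, and let $h\geq1$.

Let $D$ be the semigroup of positive matrices $b=\diag(t_0,t_1,\dots,t_1,t_2)\in G$ with $t_0\leq t_1$. It contains $b_\delta$, $z_\delta$ and $a_\delta$ for $\delta\leq1$, and these have norm at most $\delta^{-1}$. Conjugation by $b\in D$ multiplies $U\simeq\R^{d-1}$ by the scalar $t_0/t_1\in[\|b\|^{-2},1]$. For $0\leq j\leq\ell$, put
\[
Y_j=\{x\in X:\hgt(bx)\leq2^jh\text{ for all }b\in D\text{ with }\|b\|\leq L^{\ell-j}\}.
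\]

\begin{defn}
A measure $\lambda$ on $X$ has \emph{level $j$} if, for some $b\in D$ with $\|b\|\leq L^{j+1}$,
\[
\lambda\leq2^{jd}\,\big(b_*(U_{2^jT}*\omega)\big)\big|_{Y_j}.
\]
\end{defn}

\begin{prop}[Dimension greater than one]\label{prop:dim}
If $\lambda$ has level $0$, then
\[
\Pi_\lambda(\sN_K(\delta))\ll(h\log T)^C\,\delta^{1+\alpha_0/2}\qquad(L^{-\alpha_0/2}\leq\delta\leq1).
\]
\end{prop}

\begin{proof}
We first make two observations. Let $\lambda$ have level $j<\ell$, with $b$ as in the definition, and let $b'\in D$ satisfy $\|b'\|\leq L$. For $u\in U_1$ we have $ub'Y_j\subset Y_{j+1}$, because conjugates of $u$ by elements of $D$ have norm at most $2$. Also $ub'b=b'bu'$ with $u'\in U_T$, and $u'_*(U_{2^jT}*\omega)\leq2^d\,U_{2^{j+1}T}*\omega$. So there is a single measure $\lambda'$ of level $j+1$ with
\begin{equation}\label{eq:level}
u_*b'_*\lambda\leq\lambda'\quad\text{for all }u\in U_1.
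\end{equation}
In particular, $b'_*\lambda$ has level $j+1$.

Next, the measure $b_*(U_{2^jT}*\omega)$ in the definition equals $U_{T'}*(b_*\omega)$ for some $T'\geq T^{1/2}\geq L$. It is an average of measures $g_*\omega$ with $\|g\|\leq T^2$, so it is $L$-spread. By Lemma~\ref{lem:nonconc}, a measure $\lambda$ of any level satisfies
\begin{equation}\label{eq:initial}
\Pi_\lambda(\sZ_K(\delta))\ll h^C\delta^{\alpha_0}\qquad(L^{-1}\leq\delta\leq1).
\end{equation}

We now show by induction on $0\leq i\leq k$ that every $\lambda$ of level $\ell-2i$ satisfies
\begin{equation}\label{eq:induct}
\Pi_\lambda(\sN_K(\delta))\ll h^C(\log T)^i\,\delta^{2^i\alpha_0}\qquad(L^{-2^{-i}}\leq\delta\leq1).
\end{equation}
The case $i=0$ follows from \eqref{eq:initial}. Assume \eqref{eq:induct} for some $i\leq k$. Let $\lambda$ have level $\ell-2i-2$, and let $\delta\geq L^{-2^{-i-1}}$. Take $\lambda'$ from \eqref{eq:level} with $b'=b_\delta$. For $\delta\leq r\leq1$, the measure $(z_r)_*\lambda'$ has level $\ell-2i$, and $r^2\geq L^{-2^{-i}}$. So Proposition~\ref{prop:doubling} gives
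\[
\Pi_\lambda(\sN_K(\delta))\ll h^C(\log T)^i\sum_r\frac\delta r\min\{r^{2^{i+1}\alpha_0},\delta^{\alpha_0}\}.
\]
The sum has $O(\log T)$ terms. If $i<k$, then $2^{i+1}\alpha_0\leq1$, so each term is at most $\delta^{2^{i+1}\alpha_0}$. This completes the induction. If $i=k$, then $\lambda$ has level $0$ and the minimum is $\min\{r^2,\delta^{\alpha_0}\}\leq r\delta^{\alpha_0/2}$. This gives the proposition.
\end{proof}

\section{Effective equidistribution of spheres}\label{sec:equi}

Linear projections to a line of a measure of dimension greater than one have, on average, a fractional derivative in $L^2$; see~\cite{ps}. We run the Fourier-analytic proof of this fact on $G$. It supplies smoothness in the one direction of $H$ that is missing from $U$, and then mixing can be applied.

Since $G$ has property (T), its action on $X$ is exponentially mixing~\cite[\S2.4]{km96}. After approximating Lipschitz functions by smooth ones, this takes the form
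\begin{equation}\label{eq:mixing}
|\langle f_1,f_2\circ g\rangle-\mu(f_1)\mu(f_2)|\ll\|g\|^{-c}\|f_1\|_{\Lip}\|f_2\|_{\Lip}.
\end{equation}
In the proofs below, $f$ is real-valued, $\mu(f)=0$ and $\|f\|_{\Lip}\leq1$.

\begin{thm}\label{thm:spread}
If $T\geq1$ and $\omega$ is $T^{C_1}$-spread, then for all bounded Lipschitz $f$ on $X$,
\[
\int|\cU_Tf-\mu(f)|\,d\omega\ll T^{-c}\|f\|_{\Lip}.
\]
\end{thm}

\begin{proof}
We may assume that $T$ is large, and we use the notation of \S\ref{ss:iterate}. By splitting according to the sign of $\cU_Tf$, it is enough to bound $\int\cU_Tf\,d\omega'$ for measures $0\leq\omega'\leq\omega$. Put
\[
\delta=L^{-\alpha_0/4},\qquad F=f\circ a_\delta^{-1},\qquad\lambda_0=(a_\delta)_*(U_T*\omega'),
\]
so that $\int\cU_Tf\,d\omega'=\lambda_0(F)$. The parameter $h$ will be a small positive power of $T$.

\emph{Removing the cusp.} The measure $\lambda=\lambda_0|_{Y_0}$ has level $0$. The set $\{b\in D:\|b\|\leq L^\ell\}$ is covered by $O((\log T)^2)$ unit balls, and for each such $b$ the measure $(ba_\delta)_*(U_T*\omega)$ is $1$-spread. By (C),
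\[
\lambda_0(X\setminus Y_0)\ll(\log T)^2h^{-c}.
\]

\emph{Smoothing.} Fix a smooth probability density $\theta$ supported in $[-1,1]$, and put $\theta_t(z)=t^{-1}\theta(z/t)$. Let $\Theta\geq0$ be a bump function on the ball of radius $1/h$ about the identity of $G$. Normalize it so that the push-forward of $\Theta\,dg$ under $g\mapsto g_{0d}$ has density $1$ at $0$. The derivatives of $\Theta$ of order at most $5$ are $O(h^C)$. Define
\[
\chi_t(g)=\Theta(g)\theta_t(g_{0d}),\qquad\text{so that}\quad\int\chi_t=1+O(h^Ct).
\]

An element of the support of $\chi_t$ can be written as $g=g^-u(v)$, where $v_j=g_{0j}/g_{00}$. The first row of $g^-$ vanishes off the diagonal, so $a_\delta^{-1}g^-a_\delta$ is within $O(1/h)$ of the identity. Write $v=(s,v_d)$. Then $|s|\ll1$ and $|v_d|\ll t$, and therefore
\[
F(gy)=F(u(s)y)+O(h^{-1}+t/\delta)\qquad(y\in X).
\]
Since $\lambda_0=U_{\delta T}*((a_\delta)_*\omega')$, translation by $u(s)$ changes $\lambda_0$ by $O(1/(\delta T))=O(\delta)$ in total variation. Taking $t_0=\delta^2$, we get
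\begin{equation}\label{eq:smooth}
\lambda_0(F)=\langle\chi_{t_0}*\lambda,F\rangle+O\big((\log T)^2h^{-c}+h^C\delta\big).
\end{equation}

\emph{High frequencies.} Let $t_0\leq t\leq1$, and put $\vartheta=\theta-\theta_2$ and $\vartheta_t=\theta_t-\theta_{2t}$. By \eqref{eq:unfold}, $\|(\chi_t-\chi_{2t})*\lambda\|_2^2=\int k_t\,d\Pi_\lambda$, where
\[
k_t(g)=\int_G\Theta(y)\Theta(yg)\,\vartheta_t(y_{0d})\,\vartheta_t((yg)_{0d})\,dy.
\]
The function $k_t$ is supported in a fixed neighbourhood of the identity. Let $w$ be the last column of $g$, and let $\rho(g)=\max_{j<d}|w_j|$. If $\xi\in\R^n$ is the first row of $y$, then $y_{0d}=\xi_d$ and $(yg)_{0d}=\xi\cdot w$. The map $y\mapsto\xi$ is a submersion. So the push-forward of $\Theta(y)\Theta(yg)\,dy$ has a smooth density $W_g$ with bounded support, whose derivatives of order at most $5$ are $O(h^C)$. By Fourier inversion,
\[
k_t(g)=\iint\widehat\vartheta(t\tau)\,\widehat\vartheta(t\tau')\,\widehat{W_g}(-\tau e_d-\tau'w)\,d\tau\,d\tau'.
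\]
The last factor is $\ll h^C(1+|\tau+\tau'w_d|)^{-2}(1+|\tau'|\rho(g))^{-3}$. The function $\widehat\vartheta$ is bounded and integrable, and $|\widehat\vartheta(\tau)|\ll|\tau|$ because $\int\vartheta=0$. Integrating first in $\tau$, we find
\[
|k_t(g)|\ll h^C\int\frac{|\widehat\vartheta(t\tau')|}{(1+|\tau'|\rho(g))^3}\,d\tau'\ll h^C\min\{t^{-1},\,t\rho(g)^{-2}\}.
\]
Split the support of $k_t$ according to the dyadic size $r\in[t,1]$ of $\max\{t,\rho(g)\}$. Proposition~\ref{prop:dim} applies, since $t\geq L^{-\alpha_0/2}$. It gives
\[
\|(\chi_t-\chi_{2t})*\lambda\|_2^2\ll(h\log T)^C\sum_rtr^{-2}r^{1+\alpha_0/2}\ll(h\log T)^Ct^{\alpha_0/2}.
\]
Hence, whenever $t_1\leq1$ is of the form $2^it_0$ with $i\geq0$,
\begin{equation}\label{eq:high}
\|(\chi_{t_0}-\chi_{t_1})*\lambda\|_2\ll(h\log T)^Ct_1^{\alpha_0/4}.
\end{equation}

\emph{Low frequencies.} The measure $\lambda$ has mass at most $1$ and is supported in $\{\hgt\leq h\}$. So (D) gives $\|\chi_{t_1}*\lambda\|_{\Lip}\ll h^Ct_1^{-2}$. By \eqref{eq:mixing}, for some $0<c_1\leq1$,
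\begin{equation}\label{eq:low}
|\langle\chi_{t_1}*\lambda,F\rangle|\ll h^Ct_1^{-2}\delta^{c_1}.
\end{equation}

Choose $t_1\asymp\delta^{c_1/3}$. Then \eqref{eq:smooth}, \eqref{eq:high} and \eqref{eq:low} give
\[
|\lambda_0(F)|\ll(\log T)^C\big(h^{-c}+h^C\delta^{c}\big).
\]
Since $\delta$ is a fixed negative power of $T$, the theorem follows on taking $h$ to be a small enough power of $T$.
\end{proof}

It remains to approximate the hypersurface by its tangent hyperplanes, as in~\cite{shah,katz,yang}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $S$ is large. By a finite partition of unity, it is enough to bound
\[
\mathcal I=\int\psi(s)f(u(R\varphi(s))x)\,ds,
\]
where $\varphi$ and $B$ are as in \S\ref{ss:hyper}, and $\psi$ is a Lipschitz function supported in $B$. Let $x_s$ and $\omega$ be as in Proposition~\ref{prop:spread}. Choose $T=S^c\leq R^{1/3}$ such that $\omega$ is $T^{C_1}$-spread.

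Put $f_s=f\circ m(s)^{-1}$. By \eqref{eq:twist} and Taylor's formula, for $\xi\in\R^{d-1}$ with $|\xi|\leq T$,
\[
f_s(u(\xi)x_s)=f\big(u(R\varphi(s+\xi/R))x\big)+O(T^2/R).
\]
Multiply by $\psi(s)$, integrate in $s$, and average over $\xi$. As $\psi$ is Lipschitz, this gives
\[
\mathcal I=\int\psi(s)\,\cU_Tf_s(x_s)\,ds+O(T^2/R).
\]
We have $\mu(f_s)=0$, $\|f_s\|_{\Lip}\ll1$ and $\sup|f_s-f_{s'}|\ll|s-s'|$. Let $\{s_i\}$ be an $\eta$-dense subset of $B$ with $O(\eta^{-(d-1)})$ points. Theorem~\ref{thm:spread} gives
\[
|\mathcal I|\ll T^2/R+\eta+\sum_i\int|\cU_Tf_{s_i}|\,d\omega\ll T^{-1}+\eta+\eta^{-(d-1)}T^{-c}.
\]
Take $\eta=T^{-c/d}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (b), take $\cK=X$ and $S=R$. For (d), take $x=a_Ry$, $v=0$ and $S=R$. For the other two parts, fix $f_0\in C_c^\infty(X)$ with $\mu(f_0)=1$, and let $\cK$ be its support. A dense orbit meets $a_S\cK$ for every $S$. So for each fixed $S$, \eqref{eq:hyp} holds for all large $R$, and (a) follows by approximating $f$ by Lipschitz functions. In (c), put $S=R^{\min\{1,\gamma/(2k)\}}$. Since $\|f_0\circ a_S^{-1}\|_{C^k}\ll S^k$, the ball average of $f_0\circ a_S^{-1}$ is $1+O(R^{-\gamma/2})$. It is non-zero for large $R$, which gives \eqref{eq:hyp}.
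\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratner}]
Let $\cV$ be the sum of the non-trivial $\Q$-irreducible subrepresentations of $\bigoplus_{V\in\cR}\bigoplus_k\bigwedge^kV$, and let $\cV_\Z$ be the projection of the integral lattice to $\cV$. By (A), $\cV_\Z$ contains no non-zero $G$-fixed vector.

We may assume that $Q$ is large. If $0\neq W\subsetneq V$ is rational, then $p_W$ has non-zero projection to $\cV$, so $\max_{u\in U_T}\|ugp_W\|\gg Q$. By Theorem~\ref{thm:km}(ii), the uniform measure $\omega$ on $U_Tg\Gamma$ is $Q^c$-spread. By Minkowski's theorem, $g\cV_\Z$ contains a non-zero vector of length $O(1)$, so $Q\ll T^C$. We can therefore choose a fixed positive power $T_1$ of $Q$ such that $T_1\leq T^{1/2}$ and $\omega$ is $T_1^{C_1}$-spread. Now
\[
\cU_Tf(g\Gamma)=\int\cU_{T_1}f\,d\omega+O(T_1/T),
\]
and Theorem~\ref{thm:spread} completes the proof.
\end{proof}

\section{Spheres in hyperbolic horospheres}\label{sec:hyp}

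A round sphere in a horosphere of $\mathbb H^{d+1}$ lies in a hyperbolic hyperplane. This is the reason that curves contained in subspheres are excluded in Shah's equidistribution theorem for the geodesic flow~\cite{shahduke}. A category argument turns it into an obstruction for spheres with a fixed centre.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The space $X'=G'/\Gamma'$ is the oriented frame bundle of a closed hyperbolic manifold. Let $Y$ be a closed immersed totally geodesic hypersurface in this manifold, and let $f(x)$ be the distance from the base point of $x$ to $Y$. Then $f$ is continuous and non-negative, and its integral is positive.

The $H'$-orbit of a frame $x$ projects to a horosphere. Choose upper half-space coordinates $\R^d\times\R_{>0}$ in which a lift of $x$ is based at $(0,1)$ and this horosphere is centred at $\infty$. With the natural normalization of the norm on $H'$, the sphere of radius $R$ projects to $\{(v,1):|v|=R\}$. This set lies on the hemisphere of radius $\sqrt{1+R^2}$ about the origin. That hemisphere is the hyperplane orthogonal to the ray from $(0,1)$ to $\infty$ at distance $\frac12\log(1+R^2)$. Consequently, if the ray from the base point of $x$ towards the centre of its horosphere meets a lift of $Y$ orthogonally at time $t>0$, then
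\begin{equation}\label{eq:zero}
\sigma_Rf(x)=0\quad\text{for }R=\sqrt{e^{2t}-1}.
\end{equation}

We claim that, for each $t_0$, the frames with this property for some $t>t_0$ are dense. Take a frame based at $o\in\mathbb H^{d+1}$ whose ray ends at $\xi$, and let $\widetilde Y$ be a lift of $Y$. Pairs of fixed points of loxodromic elements of $\Gamma'$ are dense among pairs of boundary points. So there is $\gamma\in\Gamma'$ whose attracting point is as close to $\xi$ as we wish, and whose repelling point is not on $\partial\widetilde Y$. The hyperplanes $\gamma^j\widetilde Y$ shrink to the attracting point as $j\to\infty$. For large $j$, the perpendicular from $o$ to $\gamma^j\widetilde Y$ is therefore long, and its direction is close to that of $\xi$. A small rotation of the frame points its ray along this perpendicular, which proves the claim.

By \eqref{eq:zero}, each of the open sets
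\[
\{x\in X':\sigma_Rf(x)<1/j\text{ for some }R>j\},\qquad j\geq1,
\]
is dense. Their intersection is residual, and on it $\liminf_{R\to\infty}\sigma_Rf(x)=0$. By Moore's theorem $H'$ acts ergodically, so the points with dense $H'$-orbit also form a residual set.
\end{proof}

\begin{rem}
In the proof of~\cite[Theorem~1.1]{katz}, the neighbourhoods of the singular sets which the sphere mostly avoids are chosen after $R$ is fixed. The threshold for $R$ in the Dani--Margulis uniformity theorem depends on those neighbourhoods, and Theorem~\ref{thm:counter} shows that this dependence cannot be removed in general. For $\SL_{d+1}(\R)$, the required uniformity is supplied by Proposition~\ref{prop:spread}. It rests on Lemma~\ref{lem:expand}, whose analogue fails for round spheres in $\SO(d+1,1)$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{borel} A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.
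\bibitem{grayson} D.~Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984), 600--634.
\bibitem{katz} A.~Katz, \emph{Applications of joinings to sparse equidistribution problems}, arXiv:1910.04674.
\bibitem{katztalk} A.~Katz, \emph{Equidistribution of large spheres in horospheres}, abstract, Technion Mathematics Colloquium, 15 December 2025.
\bibitem{km96} D.~Kleinbock and G.~Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser.~2 \textbf{171} (1996), 141--172.
\bibitem{km98} D.~Kleinbock and G.~Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. \textbf{148} (1998), 339--360.
\bibitem{lin} Z.~Lin, \emph{Polynomially effective equidistribution for certain unipotent subgroups in quotients of perfect Lie groups}, arXiv:2511.15696.
\bibitem{lmms} E.~Lindenstrauss, G.~Margulis, A.~Mohammadi and N.~Shah, \emph{Quantitative behavior of unipotent flows and an effective avoidance principle}, arXiv:1904.00290.
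\bibitem{lmmsw} E.~Lindenstrauss, G.~Margulis, A.~Mohammadi, N.~Shah and A.~Wieser, \emph{An effective closing lemma for unipotent flows}, arXiv:2410.19305.
\bibitem{lm} E.~Lindenstrauss and A.~Mohammadi, \emph{Polynomial effective density in quotients of $\mathbb H^3$ and $\mathbb H^2\times\mathbb H^2$}, arXiv:2112.14562.
\bibitem{lmw} E.~Lindenstrauss, A.~Mohammadi and Z.~Wang, \emph{Effective equidistribution for some one parameter unipotent flows}, arXiv:2211.11099.
\bibitem{lmwy} E.~Lindenstrauss, A.~Mohammadi, Z.~Wang and L.~Yang, \emph{Effective equidistribution in rank 2 homogeneous spaces and values of quadratic forms}, preprint, 2025.
\bibitem{lmy} E.~Lindenstrauss, A.~Mohammadi and L.~Yang, \emph{Polynomially effective equidistribution for unipotent orbits in products of $\SL_2$ factors}, arXiv:2601.09983.
\bibitem{margulis} G.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, Berlin, 1991.
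\bibitem{millson} J.~Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. \textbf{104} (1976), 235--247.
\bibitem{ps} Y.~Peres and W.~Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. \textbf{102} (2000), 193--251.
\bibitem{ratner} M.~Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. \textbf{63} (1991), 235--280.
\bibitem{shah} N.~Shah, \emph{Equidistribution of expanding translates of curves and Dirichlet's theorem on Diophantine approximation}, Invent. Math. \textbf{177} (2009), 509--532.
\bibitem{shahduke} N.~Shah, \emph{Limiting distributions of curves under geodesic flow on hyperbolic manifolds}, Duke Math. J. \textbf{148} (2009), 251--279.
\bibitem{ubis} A.~Ubis, \emph{Effective equidistribution of translates of large submanifolds in semisimple homogeneous spaces}, arXiv:1601.08020.
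\bibitem{xing} H.~Xing, \emph{Effective equidistribution of polynomial trajectories in $\SL_3(\R)/\SL_3(\Z)$}, arXiv:2610.20513.
\bibitem{yang} L.~Yang, \emph{Effective version of Ratner's equidistribution theorem for $\SL(3,\R)$}, Ann. of Math. (2025); arXiv:2208.02525.
\end{thebibliography}

\end{document}
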